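\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title[Hyperbolic $3$-manifold groups in $\mathrm{SL}(4,\mathbb{Z})$]{A short construction of Zariski dense hyperbolic $3$-manifold groups in $\mathrm{SL}(4,\mathbb{Z})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of D.~H.~Lee's theorem that one closed hyperbolic $3$-manifold group has infinitely many Zariski-dense embeddings in $\SL(4,\Z)$ whose images are pairwise noncommensurable up to conjugacy. The embeddings come from six explicit skew-symmetric matrices of Pfaffian~$1$, and their images are distinguished by a ratio of lengths.
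\end{abstract}
\maketitle

\section{Introduction}
A finitely generated subgroup of $\SL(n,\Z)$ which is Zariski-dense in $\SL(n,\R)$ and has infinite index is called \emph{thin} \cite{Sar14}. Free thin groups are plentiful, but other isomorphism types are harder to realize, especially in infinitely many ways. Long, Reid, and Thistlethwaite found an infinite family of thin surface groups of fixed genus in $\SL(3,\Z)$ \cite{LRT11}, and Long and Reid found infinitely many commensurability classes of surface groups in certain cocompact lattices of $\SL(3,\R)$ \cite{LR16}. Projective Coxeter tetrahedra give thin closed hyperbolic $3$-manifold groups in $\SL(4,\Z)$ (see \cite{ADLM25}), but each tetrahedron has only finitely many integral convex projective structures \cite{Ko26}. Recently, Lee obtained the following theorem.

\begin{thm}[{\cite[Thm 1.1]{Lee26}}]\label{thm:main}
For some closed hyperbolic $3$-manifold $M$, there is an infinite sequence of discrete and faithful representations $\pi_1(M)\to\SL(4,\Z)$ whose images are Zariski-dense and pairwise noncommensurable up to conjugacy in $\SL(4,\R)$.
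\end{thm}

Here two subgroups of a group $G$ are \emph{commensurable up to conjugacy} if one of them shares a finite-index subgroup with a $G$-conjugate of the other. The images in Theorem~\ref{thm:main} are thin, because they do not contain $\Z^2$.

Lee starts from a reflection representation of a Coxeter cube group in $\mathrm{O}(3,3)$, whose invariant form is shown to split over $\mathbb{Q}$ by the Hasse--Minkowski theorem. The representation is then bent, with the bending matrix raised to a power to clear denominators. The bent representations are controlled by the theory of $\HH^{p,q}$-convex cocompactness \cite{DGKLM,BK}, and their Zariski closures by \cite{ADLM25}. Noncommensurability is deduced from the existence and uniqueness of complete maximal submanifolds of $\HH^{p,q}$ \cite{SST}, a properness theorem for their stabilizers, and simplicial volume.

The purpose of this note is to prove Theorem~\ref{thm:main} without any of these tools. There are two simplifications.

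First, we cut Lee's cube in half. The half is again a cube, and one of its faces is perpendicular to all four of its neighbours. We write down its six roots as integral skew-symmetric $4\times4$ matrices of Pfaffian $1$. Five roots are fixed, and the root of the special face runs through the solutions of a Pell equation. Faithfulness is then the classical theorem of Tits and Vinberg. Integrality is automatic, because the product of the reflections in two such roots $a$ and $b$ is induced by the matrix $ab^{-1}\in\SL(4,\Z)$.

Second, we replace the pseudo-Riemannian argument for noncommensurability by the following consequence of Mostow rigidity. We write $r(g)$ for the spectral radius of a matrix $g$.

\begin{thm}\label{thm:noncomm}
Let $\Gamma$ be the fundamental group of a closed hyperbolic manifold of dimension $p\geq3$, and let $\rho_n:\Gamma\to\GL(d,\R)$ be a sequence of faithful representations. Suppose that $r(\rho_n(\gamma_0))\to\infty$ for some $\gamma_0\in\Gamma$. Then, along a subsequence, the images $\rho_n(\Gamma)$ are pairwise noncommensurable up to conjugacy in $\GL(d,\R)$.
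\end{thm}

This takes the place of \cite[Thm 1.2]{Lee26}, which we neither use nor reprove. That theorem concerns Zariski-dense $\HH^{p,q}$-convex cocompact representations, and it also allows $p=2$ and bounded sequences.

The plan of the construction is due to \cite{Lee26}: to represent a cube group in $\mathrm{O}(3,3)$, to move one mirror by a unit of $\Z[\sqrt{14}]$, and to lift a fixed finite-index subgroup through the exceptional isogeny. Our numerical data are derived from Lee's; see Remark~\ref{rem:lee}. Lemma~\ref{lem:spin} is the classical Clifford algebra description of the isogeny. Lemma~\ref{lem:dense} is a special case of a theorem of Benoist and de la Harpe \cite{BdlH04}, in the form given in \cite[Thm 1.1]{ADLM25}. We prove both lemmas directly. The invariant behind Theorem~\ref{thm:noncomm} is modelled on Thurston's supremum of length ratios \cite{Thu98}, which was studied for Anosov representations in \cite{CDPW}.

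\section{Preliminaries}
\subsection{Coxeter cubes and Vinberg theory}
Let $F_1,\dots,F_6$ be the faces of a cube. Label each edge $F_i\cap F_j$ by an integer $m_{ij}\geq2$, and put $m_{ij}=\infty$ if $F_i$ and $F_j$ are opposite. The associated Coxeter group is
\[
W=\langle s_1,\dots,s_6 \mid s_i^2=1,\ (s_is_j)^{m_{ij}}=1 \text{ for } i\neq j \text{ with } m_{ij}<\infty\rangle .
\]
We denote by $W^+$ the index-two subgroup of words of even length. The following is Andreev's theorem for the cube, combined with Poincar\'e's theorem on reflection groups.

\begin{fact}[{\cite{And70,RHD07}, \cite[\S7.1]{Rat06}}]\label{fact:andreev}
Suppose that the angles $\pi/m_{ij}$ sum to more than $\pi$ at each vertex, and that each of the three families of four parallel edges contains a label greater than $2$. Then there is a compact cube in $\HH^3$ with these dihedral angles. The reflections in its faces identify $W$ with a discrete cocompact subgroup of $\mathrm{Isom}(\HH^3)$.
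\end{fact}

Given a symmetric bilinear form and a vector $a$ with $\langle a,a\rangle=2$, we write $R_a(u)=u-\langle a,u\rangle a$ for the reflection in $a$.

\begin{fact}[{Tits, Vinberg \cite[Thms 1 and 2]{Vin71}; see also \cite[\S4.2]{BB05}}]\label{fact:vinberg}
Let $v_1,\dots,v_6$ be a basis of a real vector space with a nondegenerate symmetric bilinear form. Suppose that $\langle v_i,v_i\rangle=2$ for all $i$ and that, for $i\neq j$,
\[
\langle v_i,v_j\rangle=-2\cos(\pi/m_{ij})\ \text{ if } m_{ij}<\infty,
\qquad
\langle v_i,v_j\rangle\leq-2\ \text{ if } m_{ij}=\infty .
\]
Then $s_i\mapsto R_{v_i}$ defines a faithful representation of $W$.
\end{fact}

\begin{example}\label{ex:cube}
Let the pairs of opposite faces be $(F_1,F_2)$, $(F_3,F_4)$, and $(F_5,F_6)$. Put
\[
m_{23}=m_{45}=m_{15}=3,
\]
and label the other nine edges by $2$; see Figure~\ref{fig:cube}. The three edges labelled $3$ lie in three different parallel families. They have no common vertex, since $F_1$ and $F_2$ are disjoint, so the angle sum at each vertex is at least $\pi/2+2\pi/3>\pi$. Thus Fact~\ref{fact:andreev} applies. From now on, $W$ denotes this cocompact subgroup of $\mathrm{Isom}(\HH^3)$.
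\end{example}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\begin{scope}[line width=0.5pt]
\draw (-1.5,-1.5) rectangle (1.5,1.5);
\draw (-0.55,-0.55) rectangle (0.55,0.55);
\draw (-1.5,-1.5)--(-0.55,-0.55) (1.5,-1.5)--(0.55,-0.55) (-1.5,1.5)--(-0.55,0.55);
\draw[line width=2.2pt] (-0.55,0.55)--(-0.55,-0.55)--(0.55,-0.55) (0.55,0.55)--(1.5,1.5);
\node at (-1.05,0) {$F_1$}; \node at (1.05,0) {$F_2$};
\node at (0,1.05) {$F_3$};  \node at (0,-1.05) {$F_4$};
\node at (0,0) {$F_5$};     \node at (2,0) {$F_6$};
\end{scope}
\begin{scope}[xshift=4.2cm,vertex/.style={circle,draw,inner sep=0pt,minimum size=7mm}]
\node[vertex] (s2) at (0,0.9) {$s_2$};
\node[vertex] (s1) at (1.8,0.9) {$s_1$};
\node[vertex] (s3) at (0,-0.9) {$s_3$};
\node[vertex] (s4) at (1.8,-0.9) {$s_4$};
\node[vertex] (s5) at (3.2,0) {$s_5$};
\node[vertex] (s6) at (5,0) {$s_6$};
\draw (s1)--node[above]{$\infty$}(s2);
\draw (s2)--node[left]{$3$}(s3);
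\draw (s3)--node[below]{$\infty$}(s4);
\draw (s4)--node[below right]{$3$}(s5);
\draw (s1)--node[above right]{$3$}(s5);
\draw (s5)--node[above]{$\infty$}(s6);
\end{scope}
\end{tikzpicture}
\caption{The cube of Example~\ref{ex:cube}, with the edges labelled $3$ in bold, and the Coxeter diagram of $W$.}
\label{fig:cube}
\end{figure}

\subsection{The Pfaffian}
Let $V$ be the space of real skew-symmetric $4\times4$ matrices. For $x,y\in\R^3$, write
\[
(x;y)=\begin{bmatrix*}[r]
0&x_1&x_2&x_3\\
-x_1&0&y_3&-y_2\\
-x_2&-y_3&0&y_1\\
-x_3&y_2&-y_1&0
\end{bmatrix*}\in V .
\]
The Pfaffian $q(x;y)=x\cdot y$ satisfies $\det u=q(u)^2$. Its polarization
\[
\langle (x;y),(x';y')\rangle=x\cdot y'+x'\cdot y
\]
is nondegenerate, and $\langle u,u\rangle=2q(u)$. Define a linear map $V\to V$ by $(x;y)^*=-(y;x)$. Multiplying matrices gives $uu^*=u^*u=q(u)I$, and hence
\begin{equation}\label{eq:clifford}
uv^*+vu^*=u^*v+v^*u=\langle u,v\rangle I \qquad (u,v\in V).
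\end{equation}
Let $\varphi:\SL(4,\R)\to\GL(V)$ be the exterior square representation, $\varphi(g)u=gug^T$. Its kernel is $\{\pm I\}$. Each eigenvalue of $\varphi(g)$ is a product of two eigenvalues of $g$, so $r(\varphi(g))\leq r(g)^2$.

\begin{lemma}\label{lem:spin}
Let $a,b\in V$ be integral matrices with $q(a)=q(b)=1$. Then $ab^{-1}\in\SL(4,\Z)$ and $R_aR_b=\varphi(ab^{-1})$.
\end{lemma}
\begin{proof}
Both $a$ and $b$ have determinant $1$, and $b^{-1}=b^*$. By \eqref{eq:clifford}, for every $u\in V$,
\[
au^*a=\langle a,u\rangle a-u=-R_a(u),\qquad
b^*ub^*=\langle b,u\rangle b^*-u^*=-R_b(u)^* .
\]
Therefore $R_aR_b(u)=ab^*ub^*a=(ab^*)\,u\,(ab^*)^T$.
\end{proof}

\section{Construction}
In this section we construct the representations and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:noncomm}. Consider the following integral elements of $V$:
\begin{align*}
v_1&=(-1,0,0;\,-1,0,0), & v_5&=(2,3,3;\,-1,-2,3),\\
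v_2&=(2,0,1;\,1,0,-1),  & e&=(0,0,-1;\,0,0,-1),\\
v_3&=(-1,3,1;\,1,1,-1), & f&=(2,3,-1;\,-2,-3,1).\\
v_4&=(0,-1,0;\,0,-1,0), &&
\end{align*}
The vectors $e$ and $f$ are orthogonal to each other and to $v_1,\dots,v_4$, and
\[
q(e)=1,\qquad q(f)=-14,\qquad \langle v_5,e\rangle=-6,\qquad \langle v_5,f\rangle=-21 .
\]
All the products are tabulated in the Appendix. For $n\geq0$, define integers $j_n>0$ and $k_n\geq0$ by $j_n+k_n\sqrt{14}=(15+4\sqrt{14})^n$, and put
\[
v_6=j_ne+k_nf,\qquad w_n=6j_n+21k_n .
\]
Then $q(v_6)=j_n^2-14k_n^2=1$, while $w_n\geq6$ and $w_n\to\infty$. The Gram matrix of $v_1,\dots,v_6$ is
\[
\mathcal{A}_n=\begin{bmatrix*}[r]
2&-3&0&0&-1&0\\
-3&2&-1&0&0&0\\
0&-1&2&-4&0&0\\
0&0&-4&2&-1&0\\
-1&0&0&-1&2&-w_n\\
0&0&0&0&-w_n&2
\end{bmatrix*}.
\]

\begin{lemma}\label{lem:family}
For every $n\geq 0$, the assignment $s_i\mapsto R_{v_i}$ defines a faithful representation $\sigma_n:W\to\mathrm{O}(V)$. Moreover, $\sigma_n(W^+)\subseteq\varphi(\SL(4,\Z))$ and $r(\sigma_n(s_5s_6))>w_n$.
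\end{lemma}
\begin{proof}
The upper left $4\times4$ block of $\mathcal{A}_n$ has determinant $(4-9)(4-16)-4=56\neq0$. Hence $V$ is the orthogonal direct sum of $\mathrm{span}(v_1,\dots,v_4)$ and $\mathrm{span}(e,f)$. The component of $v_5$ in the second summand is $-3e+\frac34f$. Its coefficients have opposite signs, so it is not proportional to $v_6$. Thus $v_1,\dots,v_6$ is a basis of $V$. Comparing $\mathcal{A}_n$ with Example~\ref{ex:cube}, we obtain the first assertion from Fact~\ref{fact:vinberg}.

The group $W^+$ is generated by the products $s_is_j$, so the inclusion follows from Lemma~\ref{lem:spin}. Finally, $\sigma_n(s_5s_6)$ acts on $\mathrm{span}(v_5,v_6)$ with determinant $1$ and trace $w_n^2-2$. It therefore has an eigenvalue greater than $w_n^2-3>w_n$.
\end{proof}

\begin{lemma}\label{lem:dense}
The Zariski closure $H$ of $\sigma_n(W)$ in $\mathrm{O}(V)$ has dimension $15$.
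\end{lemma}
\begin{proof}
Identify $\mathfrak{so}(V)$ with $\bigwedge^2V$ by $(a\wedge b)(u)=\langle b,u\rangle a-\langle a,u\rangle b$. The adjoint action becomes the natural action of $\mathrm{O}(V)$ on $\bigwedge^2V$. Let $\mathfrak{h}$ be the Lie algebra of $H$, and consider the subspace
\[
U=\{u\in V: v_6\wedge u\in\mathfrak{h}\},
\]
which contains $v_6$.

The plane $\Pi=\mathrm{span}(v_5,v_6)$ is nondegenerate. The group $\mathrm{SO}(\Pi)$, acting trivially on $\Pi^\perp$, is one-dimensional with Lie algebra $\R\,(v_6\wedge v_5)$. Its algebraic subgroup $H\cap\mathrm{SO}(\Pi)$ contains the element $\sigma_n(s_5s_6)$ of infinite order, and so has dimension one. Hence $v_5\in U$.

For $i\leq4$, the reflection $R_{v_i}$ fixes $v_6$ and normalizes $\mathfrak{h}$, so it preserves $U$. Moreover, $R_{v_i}(v_{i+1})-v_{i+1}$ is a nonzero multiple of $v_i$. We obtain $v_4,v_3,v_2,v_1\in U$ in turn, and so $v_6\wedge V\subseteq\mathfrak{h}$. Since
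\[
[v_6\wedge a,\,v_6\wedge b]=-2\,a\wedge b\qquad\text{for all } a,b\in v_6^\perp,
\]
we conclude that $\mathfrak{h}=\bigwedge^2V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be the kernel of $\SL(4,\Z)\to\SL(4,\Z/3\Z)$, and let $N$ be its index. By Minkowski's lemma, $\Lambda$ is torsion-free. In particular, $\varphi|_\Lambda$ is injective. By Lemma~\ref{lem:family}, each subgroup
\[
W_n=W^+\cap\sigma_n^{-1}(\varphi(\Lambda))
\]
has index at most $2N$ in $W$. Only finitely many subgroups of the finitely generated group $W$ have this property, so $\Gamma=\bigcap_nW_n$ has finite index in $W$. Define
\[
\rho_n=(\varphi|_\Lambda)^{-1}\circ\sigma_n|_\Gamma:\ \Gamma\longrightarrow\Lambda\subseteq\SL(4,\Z).
\]
These representations are faithful, and they are discrete because they are integral. As $\Gamma$ embeds in $\Lambda$, it is torsion-free. Thus $M=\HH^3/\Gamma$ is a closed hyperbolic $3$-manifold with $\pi_1(M)\cong\Gamma$.

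Passing to a finite-index subgroup does not change the dimension of the Zariski closure. By Lemma~\ref{lem:dense}, the Zariski closure of $\varphi(\rho_n(\Gamma))=\sigma_n(\Gamma)$ thus has dimension $15$. Since $\varphi$ is polynomial, the Zariski closure of $\rho_n(\Gamma)$ has dimension at least $15$, and so it is all of $\SL(4,\R)$.

Finally, choose $m\geq1$ with $\gamma_0=(s_5s_6)^m\in\Gamma$. By Lemma~\ref{lem:family},
\[
r(\rho_n(\gamma_0))^2\geq r(\sigma_n(\gamma_0))>w_n^m\longrightarrow\infty .
\]
Theorem~\ref{thm:noncomm} now provides the required subsequence of $(\rho_n)_n$.
\end{proof}

\begin{remark}\label{rem:lee}
The double of our cube along $F_6$ is the cube cu23 used in \cite{Lee26}. For $n=0$ we have $\langle v_5,R_{v_6}(v_5)\rangle=2-w_0^2=-34$, and the Gram matrix of $v_1,\dots,v_5,R_{v_6}(v_5)$ is, after renumbering, Lee's Cartan matrix with parameters $(4,3,34)$.
\end{remark}

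\section{Noncommensurability}
It remains to prove Theorem~\ref{thm:noncomm}. We use Mostow rigidity in the following form.

\begin{fact}[\cite{Mos73}]\label{fact:mostow}
If $p\geq3$, every isomorphism between two torsion-free discrete cocompact subgroups of $\mathrm{Isom}(\HH^p)$ is the restriction of conjugation by an isometry of $\HH^p$.
\end{fact}

Let $\Gamma$ be such a subgroup, and fix $o\in\HH^p$. Every $\gamma\in\Gamma\setminus\{1\}$ has positive translation length
\[
\ell(\gamma)=\lim_{m\to\infty}\tfrac1m\operatorname{dist}(o,\gamma^mo).
\]

\begin{definition}
The \emph{stretch} of a representation $\rho:\Gamma\to\GL(d,\R)$ is
\[
L(\rho)=\sup_{\gamma\in\Gamma\setminus\{1\}}\frac{\log r(\rho(\gamma))}{\ell(\gamma)} .
\]
\end{definition}

\begin{lemma}\label{lem:finite}
The stretch of every representation is finite.
\end{lemma}
\begin{proof}
Fix a finite symmetric generating set of $\Gamma$. By the \v{S}varc--Milnor lemma \cite[Prop I.8.19]{BH99}, the word length of $\gamma$ is at most a constant times $\operatorname{dist}(o,\gamma o)+1$. The operator norm is submultiplicative, so there is a constant $C$, depending on $\rho$, such that
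\[
\log\|\rho(\gamma)\|\leq C\,(\operatorname{dist}(o,\gamma o)+1)\qquad\text{for all }\gamma\in\Gamma .
\]
Apply this to $\gamma^m$, divide by $m$, and let $m\to\infty$. We get $\log r(\rho(\gamma))\leq C\,\ell(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:invariant}
If $\rho,\rho':\Gamma\to\GL(d,\R)$ are faithful and their images are commensurable up to conjugacy, then $L(\rho)=L(\rho')$.
\end{lemma}
\begin{proof}
Conjugating $\rho$ does not change its stretch, so we may assume that $\Delta=\rho(\Gamma)\cap\rho'(\Gamma)$ has finite index in both images. Then
\[
\theta=(\rho')^{-1}\circ\rho:\ \rho^{-1}(\Delta)\longrightarrow(\rho')^{-1}(\Delta)
\]
is an isomorphism between finite-index subgroups of $\Gamma$. By Fact~\ref{fact:mostow}, it preserves $\ell$. Given $\gamma\in\Gamma\setminus\{1\}$, choose $m\geq1$ with $\rho(\gamma^m)\in\Delta$, and put $\delta=\theta(\gamma^m)$. Then
\[
\frac{\log r(\rho(\gamma))}{\ell(\gamma)}
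=\frac{\log r(\rho(\gamma^m))}{\ell(\gamma^m)}
=\frac{\log r(\rho'(\delta))}{\ell(\delta)}\leq L(\rho').
\]
Hence $L(\rho)\leq L(\rho')$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncomm}]
The numbers $L(\rho_n)$ are finite by Lemma~\ref{lem:finite}. They tend to infinity, because $L(\rho_n)\geq\log r(\rho_n(\gamma_0))/\ell(\gamma_0)$. Choose a subsequence along which they strictly increase. By Lemma~\ref{lem:invariant}, no two images in this subsequence are commensurable up to conjugacy.
\end{proof}

\section{Appendix}
The table below lists the dot products $x\cdot y'$, where $(x;y)$ labels the row and $(x';y')$ labels the column. Its diagonal gives the values of $q$. Adding the table to its transpose gives all the inner products used in Section~3.
\[
\begin{array}{c|rrrrrrr}
 & v_1&v_2&v_3&v_4&v_5&e&f\\ \hline
v_1& 1&-1&-1& 0& 1& 0& 2\\
v_2&-2& 1& 1& 0& 1&-1&-3\\
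v_3& 1&-2& 1&-3&-2&-1&-6\\
v_4& 0& 0&-1& 1& 2& 0& 3\\
v_5&-2&-1& 2&-3& 1&-3&-10\\
e  & 0& 1& 1& 0&-3& 1&-1\\
f  &-2& 3& 6&-3&-11& 1&-14
\end{array}
\]

\end{document}
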